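\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand\Cat{\mathrm{Cat}}
\newcommand\TwoCat{2\text{-}\mathrm{Cat}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cW{\mathcal{W}}
\newcommand\op{\mathrm{op}}
\newcommand\co{\mathrm{co}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Fun{\mathrm{Fun}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{thmp}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{paragr}[theo]{}
\newtheorem{dfp}{Definition}

\title{The basic localizers of $\Cat$ and of $\TwoCat$:\\ a short proof of Chiche's correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

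\begin{document}
\maketitle

\section*{Introduction}

\subsection*{General presentation}

The subject of this paper is the passage from categories to $2$-categories in Grothendieck's axiomatic homotopy theory.

Small categories model homotopy types, by a theorem of Quillen published in \cite{Illusie}. Grothendieck \cite{PS} took a relative form of Quillen's Theorem~A \cite{Quillen} as the main axiom for a class of weak equivalences between small categories, and called such a class a \emph{basic localizer}. Maltsiniotis gives an account of the theory in \cite{THG}. Cisinski proved that the usual weak equivalences form the smallest basic localizer \cite{LFM}.

Starting from the $2$-categorical Theorem~A of Bullejos and Cegarra \cite{BC}, Chiche defined basic localizers of the category $\TwoCat$ of small strict $2$-categories and strict $2$-functors. The main theorem of his thesis \cite[Introduction, Th\'eor\`eme~5, and \S3.6]{These}, also published as \cite[Th\'eor\`eme~6.33]{Chiche}, puts them in bijection with those of $\Cat$, compatibly with localization. Ara used it to construct a family of model structures on $\TwoCat$ \cite{Ara}. Later work treats all dimensions: Theorem~A in \cite{AM}, the equivalence of homotopy categories in \cite{Gagna}, and the Thomason model structures announced in \cite{OAI}. Those results concern weak equivalences defined by a nerve. The difficulty in Chiche's theorem is that a class satisfying the axioms is not known in advance to come from a nerve.

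The only earlier proof known to us is Chiche's. It proves that the axioms are invariant under duality, using prefibrations, a $2$-categorical Grothendieck construction and two twisted cylinders. It extends Theorem~A to lax functors through B\'enabou's strictification, and passes through a third kind of localizer, made of lax functors. It also needs a bisimplicial argument, an asphericity theorem of del Hoyo \cite{dH}, and a comparison of five nerves taken from Carrasco, Cegarra and Garz\'on \cite{CCG}.

The proof given here needs none of these steps. It rests on two constructions, one for each direction of the correspondence, whose slices can be read off from their definitions. Lax functors occur only as the simplices of the nerve in the statement. The theorem is derived from the axioms, and no result of homotopy theory is assumed.

\subsection*{Presentation of the results}

Categories and $2$-categories are small, and $2$-categories and $2$-functors are strict. We regard $\Cat$ as a full subcategory of $\TwoCat$, and write $e$ for the final category. Juxtaposition denotes horizontal composition, including whiskering. A dot denotes vertical composition, and binds less tightly.

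Let $w:\cA\to\cC$ be a $2$-functor and $c$ an object of $\cC$. The \emph{slice} $\cA/c$ (the colax slice of \cite{These}) has as objects the pairs $(a,\,p:w(a)\to c)$. A $1$-cell $(a,p)\to(a',p')$ is a pair $(f:a\to a',\ \alpha:p'w(f)\Rightarrow p)$. A $2$-cell $(f,\alpha)\Rightarrow(f',\alpha')$ is a $2$-cell $\beta:f\Rightarrow f'$ with $\alpha'\cdot p'w(\beta)=\alpha$. For functors between categories this is the usual slice. We call an object $t$ of $\cA$ \emph{locally final} if every category $\cA(a,t)$ has a final object; Chiche says that $t$ ``admits a final object''.

\begin{dfp}
A class of morphisms of a category is \emph{weakly saturated} if it contains the identities, has the two-out-of-three property, and contains $r$ whenever there is a morphism $i$ such that $ri$ is an identity and $ir$ is in the class. Such a class contains the isomorphisms.
\end{dfp}

\begin{dfp}[Grothendieck, Chiche]
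A \emph{basic localizer of $\TwoCat$} is a class $\cW$ of $2$-functors subject to three axioms.
\begin{itemize}
\item[LF1] $\cW$ is weakly saturated.
\item[LF2] If $\cA$ has a locally final object, then $\cA\to e$ belongs to $\cW$.
\item[LF3] Given $\cA\xrightarrow{u}\cB\to\cC$, if the induced $2$-functor $u/c:\cA/c\to\cB/c$ belongs to $\cW$ for each object $c$ of $\cC$, then so does $u$.
\end{itemize}
A \emph{basic localizer of $\Cat$} is a class of functors satisfying the same axioms with $\cA$, $\cB$, $\cC$ restricted to categories, where ``locally final'' means ``final''. The axioms are then named LA, LB and LC.
\end{dfp}

Let $E\cA=i_\Delta N_{l,n}\cA$ be the category of simplices of the normalized lax nerve of $\cA$, and let $E_l\cA=i_\Delta N_l\cA$ be that of the lax nerve (see \ref{simplices}).

\begin{thmp}[Chiche]\label{main}
The maps
\[
W\longmapsto E^{-1}(W)\qquad\text{and}\qquad \cW\longmapsto\cW\cap\Cat
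\]
are mutually inverse, inclusion-preserving bijections between the basic localizers of $\Cat$ and those of $\TwoCat$. One has $E^{-1}(W)=E_l^{-1}(W)$ as classes of $2$-functors. If $W$ and $\cW$ correspond, then the inclusion $\Cat\hookrightarrow\TwoCat$ and the functor $E$ induce quasi-inverse equivalences between $W^{-1}\Cat$ and $\cW^{-1}\TwoCat$.
\end{thmp}

\subsubsection*{Theorem A for $2$-categories}

The first task is to show that $E^{-1}(W)$ satisfies LF3. We enlarge $E\cC$ to an ordinary category $K\cC$ with the same objects, by letting triangles of simplices commute up to a transformation. For a simplex $z$ of $\cC$ there is then an isomorphism
\[
(E\cA)/z\;\cong\;E(\cA/z).
\]
On the left is an ordinary slice over an object of $K\cC$. On the right, $\cA/z$ is a comma $2$-category, which retracts by deformation onto the slice over the last vertex of $z$. Axiom LF3 over $\cC$ thus becomes axiom LC over $K\cC$.

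Comma $2$-categories are due to Gray \cite{Gray}; their lax form is in \cite[\S1.4]{These}, up to duality. The idea of retracting a slice over a simplex onto a slice over a vertex comes from \cite{BC,Cegarra}, where it is applied to different slices inside a bisimplicial argument.

\subsubsection*{Replacing a $2$-category by a category}

The second task is to show that $\cW$ is determined by $\cW\cap\Cat$. For this there is no need to compare $\cA$ with $E\cA$ directly. Any natural zigzag of weak equivalences from $\cA$ to a category will do, and we use the following one. Let $P\cA$ be the $2$-category whose objects are the pairs $(a,m)$, with $a$ an object of $\cA$ and $m\geq0$, and whose hom-categories are
\[
P\cA\bigl((a,m),(b,n)\bigr)=\Fun\bigl([n],\,[m]\times\cA(a,b)\bigr).
\]
Let $T\cA$ be the category obtained from $P\cA$ by forgetting the $2$-cells.

\begin{thmp}\label{cospan}
The inclusions $\cA\to P\cA\leftarrow T\cA$ belong to every basic localizer of $\TwoCat$.
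\end{thmp}

The category $T\cA$ is not new. It is the flattening, or delocalization, of Dwyer and Kan \cite{DK87,BK}, applied to $\cA$ viewed as a simplicial category. The object $(b,n)$ of $P\cA$ is a cotensor of $b$ by $[n]$. The principle that tensors or cotensors allow a simplicial category to be recovered from its underlying category goes back to \cite{DK80}; see \cite[Theorem~3.19]{Blom} for a general statement. What we add is that, for this cospan, the slices are simple enough for LF1--LF3 to apply as they stand.

\subsection*{Plan of the paper}

Section~1 describes simplices and slices, and involves no localizer. Section~2 reproves a few standard facts about $\Cat$, then shows that $E^{-1}(W)$ is a basic localizer. Section~3 proves Theorem~\ref{cospan} and deduces Theorem~\ref{main}. Unnormalized simplices are needed only for the equality $E^{-1}(W)=E_l^{-1}(W)$.

\section{$2$-categorical formalism}

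\subsection{Transformations and homotopy}

\begin{paragr}
A strict $2$-natural transformation between $2$-functors $\cA\to\cB$ amounts to a $2$-functor $[1]\times\cA\to\cB$. Two $2$-functors are \emph{homotopic} if a zigzag of such transformations joins them. We call $i:\cA\to\cB$ a \emph{deformation retract} if there is an $r$ with $ri=1$ and with $ir$ homotopic to the identity. A category $A$ is \emph{contractible} if some functor $e\to A$ is a deformation retract.
\end{paragr}

The next lemma is the usual homotopy lemma (compare \cite[Lemme~1.4.6]{THG}).

\begin{lemma}\label{homotopy}
Let $S$ be a weakly saturated class in $\Cat$ or in $\TwoCat$ which contains all the projections $[1]\times\cA\to\cA$ of that category. Then $S$ contains the deformation retracts.
\end{lemma}

\begin{proof}
The two end inclusions $\cA\to[1]\times\cA$ are sections of the projection, so they lie in $S$. Hence a morphism homotopic to an element of $S$ lies in $S$. For a deformation retract this gives $ir\in S$, then $r\in S$ by weak saturation, then $i\in S$.
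\end{proof}

\subsection{Simplices}

\begin{paragr}\label{simplices}
Let $\Delta$ be the category of the ordered sets $[n]=\{0<\dots<n\}$, $n\geq 0$. An \emph{$n$-simplex} of a $2$-category $\cA$ is a lax functor $x:[n]\to\cA$. It consists of objects $x_i$, of $1$-cells $x_{ji}:x_i\to x_j$, and of $2$-cells $x_{kji}:x_{kj}x_{ji}\Rightarrow x_{ki}$ and $x^i:1_{x_i}\Rightarrow x_{ii}$, such that, for $i\leq j\leq k\leq l$,
\begin{gather}
x_{lki}\cdot x_{lk}x_{kji}=x_{lji}\cdot x_{lkj}x_{ji},\tag{S1}\\
x_{jii}\cdot x_{ji}x^i=1_{x_{ji}}=x_{jji}\cdot x^jx_{ji}.\tag{S2}
\end{gather}
It is \emph{normalized} if all the $x^i$ are identities. In that case so are the $x_{ii}$, the $x_{jii}$ and the $x_{jji}$.

The objects of $E_l\cA$ are the simplices of $\cA$. A morphism from an $m$-simplex $x$ to an $n$-simplex $y$ is a map $\varphi:[m]\to[n]$ of $\Delta$ with $x=y\varphi$. The category $E\cA$ is the full subcategory of normalized simplices. This defines functors $E,E_l:\TwoCat\to\Cat$. The simplices of a category $A$ are the functors $[n]\to A$.
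\end{paragr}

The following cone argument is in \cite[Lemme~2.2.2]{LFM} for categories and in \cite[\S2.4]{These} for $2$-categories.

\begin{lemma}\label{cone}
If $\cA$ has a locally final object, then $E\cA$ and $E_l\cA$ are contractible.
\end{lemma}

\begin{proof}
Let $t$ be locally final, and choose a final object $q_a$ in each $\cA(a,t)$. Extend an $n$-simplex $x$ to an $(n+1)$-simplex $Dx$ as follows. Put $(Dx)_{n+1}=t$. For $i\leq j\leq n$, put $(Dx)_{n+1,i}=q_{x_i}$, and let $(Dx)_{n+1,j,i}$ be the unique $2$-cell $q_{x_j}x_{ji}\Rightarrow q_{x_i}$. The remaining new cells are identities. An instance of (S1) or (S2) containing the index $n+1$ either involves only identities or compares two parallel $2$-cells with target some $q_{x_i}$. So it holds. If $x$ is normalized, so is $Dx$.

Extending each $\varphi:[m]\to[n]$ by $m+1\mapsto n+1$ makes $D$ an endofunctor of $E\cA$, and of $E_l\cA$. The inclusions of $[n]$ and of $\{n+1\}$ in $[n+1]$ give morphisms $x\to Dx\leftarrow t$, natural in $x$.
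\end{proof}

\begin{paragr}\label{transformations}
Let $x$ and $y$ be $n$-simplices of $\cC$. A \emph{transformation} $\theta:x\Rightarrow y$ consists of $1$-cells $\theta_i:x_i\to y_i$ and $2$-cells $\theta_{ji}:\theta_jx_{ji}\Rightarrow y_{ji}\theta_i$ such that
\begin{gather}
\theta_{ki}\cdot\theta_kx_{kji}=y_{kji}\theta_i\cdot y_{kj}\theta_{ji}\cdot\theta_{kj}x_{ji},\tag{T1}\\
\theta_{ii}\cdot\theta_ix^i=y^i\theta_i.\tag{T2}
\end{gather}
This is the usual notion for lax functors. The composite with $\rho:y\Rightarrow z$ is given by $(\rho\theta)_i=\rho_i\theta_i$ and $(\rho\theta)_{ji}=\rho_{ji}\theta_i\cdot\rho_j\theta_{ji}$. To check either axiom for $\rho\theta$, apply it for $\theta$ and then for $\rho$; for (T1), finish by interchanging $\rho_{kj}$ and $\theta_{ji}$. Since $\cC$ is strict, this composition is associative and unital. It commutes with restriction along maps of $\Delta$.
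\end{paragr}

\begin{df}\label{K}
The category $K_l\cC$ has as objects the simplices of $\cC$. A morphism from an $m$-simplex $y$ to an $n$-simplex $z$ is a pair $(\varphi:[m]\to[n],\ \theta:y\Rightarrow z\varphi)$. The composite $(\psi,\rho)(\varphi,\theta)$ is $(\psi\varphi,\rho'\theta)$, where $\rho'$ is the restriction of $\rho$ along $\varphi$. We write $K\cC$ for the full subcategory of normalized simplices.

A $2$-functor $w:\cA\to\cC$ gives functors $E_l\cA\to K_l\cC$ and $E\cA\to K\cC$, by $x\mapsto wx$ and $\varphi\mapsto(\varphi,1)$.
\end{df}

\subsection{Slice $2$-categories}

\emph{In this subsection, $w:\cA\to\cC$ is a $2$-functor and $z$ is an $n$-simplex of $\cC$.}

\begin{paragr}\label{comma}
The comma $2$-category $\cA/z$ is defined as follows.
\begin{itemize}
\item An object is a triple $(a,\ i\in[n],\ p:w(a)\to z_i)$.
\item A $1$-cell $(a,i,p)\to(a',j,p')$ exists only if $i\leq j$. It is then a pair $(f,\alpha)$ with $f:a\to a'$ and $\alpha:p'w(f)\Rightarrow z_{ji}p$.
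\item A $2$-cell $(f,\alpha)\Rightarrow(f',\alpha')$ is a $2$-cell $\beta:f\Rightarrow f'$ with $\alpha'\cdot p'w(\beta)=\alpha$.
\end{itemize}
The identity of $(a,i,p)$ is $(1_a,z^ip)$. The composite of $(f,\alpha)$ with $(g,\gamma):(a',j,p')\to(a'',k,p'')$ is
\[
(g,\gamma)(f,\alpha)=\bigl(gf,\ z_{kji}p\cdot z_{kj}\alpha\cdot\gamma w(f)\bigr).
\]
The unit laws follow from (S2) and interchange. By interchange, the two bracketings of a composite $(h,\delta)(g,\gamma)(f,\alpha)$ have second component
\[
\zeta p\cdot z_{lk}z_{kj}\alpha\cdot z_{lk}\gamma w(f)\cdot\delta w(gf),
\]
where $\zeta$ is one or the other side of (S1) for $z$. So they agree. The $2$-cells compose as in $\cA$. Their defining condition is clearly stable under vertical composition. It is stable under horizontal composition because, for $\beta$ as above and $\lambda:(g,\gamma)\Rightarrow(g',\gamma')$,
\[
z_{kj}\alpha'\cdot\gamma'w(f')\cdot p''w(\lambda\beta)
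=z_{kj}\bigl(\alpha'\cdot p'w(\beta)\bigr)\cdot\bigl(\gamma'\cdot p''w(\lambda)\bigr)w(f)
=z_{kj}\alpha\cdot\gamma w(f).
\]
A $2$-functor $u:\cA\to\cB$ over $\cC$ induces $u/z:\cA/z\to\cB/z$. When $z$ is a normalized $0$-simplex, that is, an object of $\cC$, we recover the slice of the introduction.
\end{paragr}

\begin{lemma}\label{locfinal}
The $2$-category $\cC/z$, formed with $w=1_\cC$, has a locally final object.
\end{lemma}

\begin{proof}
The hom-category from $(c,i,p)$ to $(z_n,n,1_{z_n})$ is the ordinary slice $\cC(c,z_n)/z_{ni}p$, which has a final object.
\end{proof}

\begin{lemma}\label{retract}
If $z$ is normalized, the inclusion $\iota:\cA/z_n\to\cA/z$, $(a,p)\mapsto(a,n,p)$, is a deformation retract.
\end{lemma}

\begin{proof}
By normalization, $\iota$ identifies $\cA/z_n$ with the full sub-$2$-category of objects of index $n$. For $X=(a,i,p)$, put
\[
rX=(a,n,z_{ni}p),\qquad \eta_X=(1_a,1_{z_{ni}p}):X\to rX.
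\]
Let $Y=(a',n,p')$. The categories $\Hom(rX,Y)$ and $\Hom(X,Y)$ have the same description, with objects the pairs $(f,\ p'w(f)\Rightarrow z_{ni}p)$. Since $z_{nni}$ is an identity, composition with $\eta_X$ is the identity in this description.

So for each $1$-cell or $2$-cell $\xi$ in $\Hom(X,X')$ there is a unique cell $r(\xi)$ in $\Hom(rX,rX')$ with $r(\xi)\eta_X=\eta_{X'}\xi$. By uniqueness $r$ is a $2$-functor, and by construction $\eta:1\Rightarrow\iota r$ is strictly $2$-natural. If $X$ has index $n$, then $\eta_X$ is an identity. Hence $r\iota=1$.
\end{proof}

\begin{prop}\label{key}
Form the ordinary slices $(E_l\cA)/z$ and $(E\cA)/z$ over the object $z$ of $K_l\cC$. There is an isomorphism $(E_l\cA)/z\cong E_l(\cA/z)$, natural in $\cA$ over $\cC$, which restricts to an isomorphism
\[
(E\cA)/z\;\cong\;E(\cA/z).
\]
\end{prop}

\begin{proof}
We write out an $m$-simplex of $\cA/z$. Its objects are triples $(x_i,\varphi(i),\theta_i)$, with $\varphi:[m]\to[n]$ monotone. Its $1$-cells are pairs $(x_{ji},\theta_{ji})$ with $\theta_{ji}:\theta_jw(x_{ji})\Rightarrow z_{\varphi(j)\varphi(i)}\theta_i$. Its $2$-cells are $2$-cells $x_{kji}$ and $x^i$ of $\cA$. Axioms (S1) and (S2) say that $x$ is a simplex of $\cA$. The conditions for $x_{kji}$ and $x^i$ to be $2$-cells of $\cA/z$ are exactly (T1) and (T2) for $\theta:wx\Rightarrow z\varphi$.

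Thus a simplex of $\cA/z$ is a triple $(x,\varphi,\theta)$, which is an object of $(E_l\cA)/z$. It is normalized if and only if $x$ is. On both sides, a morphism is a map of $\Delta$ along which the target triple restricts to the source triple. On both sides, $u$ acts by $(x,\varphi,\theta)\mapsto(ux,\varphi,\theta)$.
\end{proof}

\section{From $\Cat$ to $\TwoCat$}

\emph{Throughout this section, $W$ is a basic localizer of $\Cat$.}

\subsection{Basic localizers of $\Cat$}

A category $A$ is \emph{aspherical} if $A\to e$ lies in $W$. Every functor between aspherical categories lies in $W$. The three lemmas below are standard \cite{THG,LFM}.

\begin{lemma}\label{aspherical}
A functor $A\to B$ whose slices $A/b$ are all aspherical lies in $W$. Contractible categories are aspherical.
\end{lemma}

\begin{proof}
Each $B/b$ has a final object, so each $A/b\to B/b$ lies in $W$, and LC applies. In particular $W$ contains the projection $[1]\times A\to A$, whose slices $[1]\times(A/a)$ have final objects. The second assertion now follows from Lemma~\ref{homotopy}.
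\end{proof}

\begin{lemma}\label{sup}
For a category $A$, let $\sup_A:EA\to A$ send $x:[m]\to A$ to $x_m$, and send a morphism $\varphi$ from $x$ to $y:[n]\to A$ to $y_{n,\varphi(m)}$. The slices of $\sup_A$ are aspherical, and $\sup_A$ lies in $W$. Moreover $E^{-1}(W)\cap\Cat=W$.
\end{lemma}

\begin{proof}
A simplex $x:[m]\to A$ together with a morphism $x_m\to a$ is a simplex of $A/a$. So the slice over $a$ is $E(A/a)$, and Lemmas~\ref{cone} and~\ref{aspherical} apply. The last assertion follows by two-out-of-three, because $\sup_A$ is natural in $A$.
\end{proof}

\begin{lemma}\label{opposite}
A category $C$ is aspherical if and only if $C^\op$ is.
\end{lemma}

\begin{proof}
We use the twisted arrow category $S(C)$, as in \cite{Quillen}. Its objects are the arrows of $C$, and a morphism $f\to f'$ is a pair $(g,h)$ with $f'=hfg$. Consider the target functor $S(C)\to C$. An object of its slice over $c$ is a pair $(f:a\to b,\ p:b\to c)$. The natural morphisms
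\[
(f,p)\xrightarrow{\ (1_a,\,p)\ }(pf,1_c)\xleftarrow{\ (pf,\,1_c)\ }(1_c,1_c)
\]
show that this slice is contractible. So $S(C)\to C$ lies in $W$, and likewise $S(C^\op)\to C^\op$. Exchanging $g$ and $h$ gives $S(C)\cong S(C^\op)$.
\end{proof}

\subsection{From $1$ to $2$}

\begin{theo}\label{onetwo}
The class $E^{-1}(W)$ is a basic localizer of $\TwoCat$.
\end{theo}

\begin{proof}
Axiom LF1 holds because $E$ is a functor. If $\cA$ has a locally final object, then $E\cA$ and $Ee$ are contractible by Lemma~\ref{cone}. This gives LF2.

The slice of $E([1]\times\cA)\to E\cA$ over an $n$-simplex is $E([1]\times[n])$, which is contractible by Lemma~\ref{cone}. So $E^{-1}(W)$ contains the projections $[1]\times\cA\to\cA$. By Lemma~\ref{homotopy}, it contains the deformation retracts.

For LF3, let $\cA\xrightarrow{u}\cB\to\cC$ be such that every $u/c$ lies in $E^{-1}(W)$. Let $z$ be a normalized $n$-simplex of $\cC$. In the commutative square
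\[
\begin{array}{ccc}
\cA/z_n & \xrightarrow{\ u/z_n\ } & \cB/z_n\\[2pt]
\big\downarrow & & \big\downarrow\\[2pt]
\cA/z & \xrightarrow{\ \ u/z\ \ } & \cB/z
\end{array}
\]
the vertical arrows are deformation retracts, by Lemma~\ref{retract}. Hence $E(u/z)\in W$. By Proposition~\ref{key}, this functor is isomorphic to $(Eu)/z$. As $z$ is an arbitrary object of the full subcategory $K\cC$ of $K_l\cC$, axiom LC applied to $E\cA\to E\cB\to K\cC$ gives $Eu\in W$.
\end{proof}

\begin{prop}\label{unnormalized}
For every $2$-category $\cC$, the inclusion $E\cC\to E_l\cC$ lies in $W$. Consequently $E^{-1}(W)=E_l^{-1}(W)$.
\end{prop}

\begin{proof}
Apply LC to $E\cC\to E_l\cC\to K_l\cC$. By Proposition~\ref{key}, the slices over a simplex $z$ are $E(\cC/z)$ and $E_l(\cC/z)$. Both are contractible, by Lemmas~\ref{locfinal} and~\ref{cone}. The second assertion follows because the inclusion is natural.
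\end{proof}

\section{Basic localizers of $\TwoCat$}

\subsection{First properties}

\emph{Until the end of \S\ref{replacement}, $\cW$ is a basic localizer of $\TwoCat$ and $W=\cW\cap\Cat$.}

\begin{paragr}\label{restriction}
Axioms LA, LB and LC for $W$ are special cases of LF1, LF2 and LF3 for $\cW$. So $W$ is a basic localizer of $\Cat$. We call a $2$-category $\cA$ \emph{aspherical} if $\cA\to e$ lies in $\cW$. For categories this agrees with asphericity relative to $W$.
\end{paragr}

\begin{lemma}\label{aspherical2}
A $2$-functor $\cA\to\cB$ whose slices $\cA/b$ are all aspherical lies in $\cW$.
\end{lemma}

\begin{proof}
Each $\cB/b$ is aspherical, by Lemma~\ref{locfinal} and LF2. So each $\cA/b\to\cB/b$ lies in $\cW$, and LF3 applies.
\end{proof}

\subsection{From $2$ to $1$}\label{replacement}

\begin{paragr}\label{P}
Let $\cA$ be a $2$-category. The objects of $P\cA$ are the pairs $X=(a,m)$, with $a$ an object of $\cA$ and $m\geq0$. For an object $b$ of $\cA$, put
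\[
H(X,b)=[m]\times\cA(a,b),\qquad P\cA\bigl(X,(b,n)\bigr)=\Fun\bigl([n],H(X,b)\bigr).
\]
The composite of $f:(a,m)\to(b,n)$ and $g:(b,n)\to(c,k)$ is
\[
[k]\xrightarrow{\ g\ }[n]\times\cA(b,c)\xrightarrow{\ f\times1\ }[m]\times\cA(a,b)\times\cA(b,c)\longrightarrow[m]\times\cA(a,c),
\]
where the last arrow is composition in $\cA$. The same formula composes $2$-cells horizontally. The identity of $(a,m)$ is $i\mapsto(i,1_a)$. These data form a $2$-category. Indeed, by the Yoneda lemma they describe the $2$-functors $[m]\times\cA(a,-):\cA\to\Cat$, the strict transformations between them taken in the opposite direction, and their modifications.

Let $T\cA$ be the category of objects and $1$-cells of $P\cA$. Identify $\cA$ with the full sub-$2$-category of $P\cA$ on the objects $(a,0)$. A $2$-functor $u:\cA\to\cB$ induces $Pu$ and $Tu$ by acting on the factors $\cA(a,b)$. The inclusions
\[
\cA\longrightarrow P\cA\longleftarrow T\cA
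\]
are then natural in $\cA$.

To compute their slices we use one fact. Since $0$ is initial in $[n]$, for every category $H$ and every functor $p:[n]\to H$:
\begin{itemize}
\item[$(*)$] a natural transformation from the constant functor with value $h$ to $p$ amounts to a morphism $h\to p(0)$.
\end{itemize}
\end{paragr}

\begin{prop}\label{left}
The inclusion $\cA\to P\cA$ lies in $\cW$.
\end{prop}

\begin{proof}
An object of the slice $\cA/(b,n)$ is a pair $(a,p)$ with $p:[n]\to\cA(a,b)$. Let $d:[n]\to\cA(b,b)$ be constant with value $1_b$. A $1$-cell $(a,p)\to(b,d)$ consists of $f:a\to b$ and a natural transformation from the constant functor with value $f$ to $p$. By $(*)$, the hom-category from $(a,p)$ to $(b,d)$ is $\cA(a,b)/p(0)$, which has a final object. So $(b,d)$ is locally final, and we conclude by LF2 and Lemma~\ref{aspherical2}.
\end{proof}

\begin{prop}\label{right}
The inclusion $T\cA\to P\cA$ lies in $\cW$.
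\end{prop}

\begin{proof}
Let $C$ be the slice of this inclusion over $(b,n)$. It is a category, because $T\cA$ is one. Its objects are the pairs $(X,\ p:X\to(b,n))$. A morphism $(X,p)\to(X',p')$ is a pair $(f:X\to X',\ \alpha:p'f\Rightarrow p)$, and composition is $(g,\gamma)(f,\alpha)=(gf,\ \alpha\cdot\gamma f)$. By Lemmas~\ref{aspherical2} and~\ref{opposite}, it suffices to show that $C^\op$ is aspherical. Since $\Delta$ has a final object, it suffices by Lemma~\ref{aspherical} to find a functor $G:\Delta\to C^\op$ with aspherical slices.

For $\psi:[l]\to[k]$ in $\Delta$, let $\psi^*:(b,k)\to(b,l)$ be the $1$-cell $i\mapsto(\psi(i),1_b)$. For any $f:X\to(b,k)$, the composite $\psi^*f$ is the functor $f\circ\psi:[l]\to H(X,b)$. An inequality $\psi\leq\psi'$ gives a $2$-cell $\psi^*\Rightarrow(\psi')^*$, whose whiskering with $f$ is the induced transformation $f\circ\psi\Rightarrow f\circ\psi'$.

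Let $c_k:[n]\to[k]$ be constant with value $k$. Put
\[
G[k]=\bigl((b,k),\,c_k^*\bigr),\qquad G\psi=(\psi^*,\gamma_\psi):G[k]\to G[l]\quad\text{in }C,
\]
where $\gamma_\psi:c_l^*\psi^*=(\psi c_l)^*\Rightarrow c_k^*$ comes from $\psi c_l\leq c_k$. The $2$-cells coming from inequalities are closed under both compositions and are determined by their source and target. So $G$ is a functor $\Delta\to C^\op$.

Fix an object $(X,p)$ of $C$, and write $H=H(X,b)$. An object of the slice of $G$ over $(X,p)$ is a morphism $(f,\alpha):(X,p)\to G[k]$ of $C$, for some $k$. Here $f$ is a functor $[k]\to H$, and $\alpha$ goes from the constant functor $f\circ c_k$ to $p$. By $(*)$, this object amounts to
\[
f:[k]\to H\qquad\text{together with}\qquad\alpha_0:f(k)\to p(0).
\]
Composition with $G\psi$ replaces $f$ by $f\circ\psi$, and replaces $\alpha_0$ by the composite $f(\psi(l))\to f(k)\to p(0)$. Therefore the slice of $G$ over $(X,p)$ is isomorphic to the slice of $\sup_H:EH\to H$ over $p(0)$. It is aspherical by Lemma~\ref{sup}.
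\end{proof}

Propositions~\ref{left} and~\ref{right} prove Theorem~\ref{cospan}.

\begin{cor}\label{determined}
One has $\cW=T^{-1}(\cW\cap\Cat)$.
\end{cor}

\begin{proof}
By Theorem~\ref{cospan}, naturality and two-out-of-three, $u\in\cW$ if and only if $Pu\in\cW$, if and only if $Tu\in\cW$.
\end{proof}

\subsection{The correspondence}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\Phi(W)=E^{-1}(W)$ and $\Psi(\cW)=\cW\cap\Cat$. Both maps preserve inclusions. They send basic localizers to basic localizers, by Theorem~\ref{onetwo} and paragraph~\ref{restriction}. Lemma~\ref{sup} gives $\Psi\Phi(W)=W$, and Corollary~\ref{determined} shows that $\Psi$ is injective. From $\Psi\Phi\Psi(\cW)=\Psi(\cW)$ we therefore get $\Phi\Psi(\cW)=\cW$. The equality $E^{-1}(W)=E_l^{-1}(W)$ is Proposition~\ref{unnormalized}.

Suppose that $W$ and $\cW$ correspond, and let $I:\Cat\to\TwoCat$ be the inclusion. We have $W=I^{-1}(\cW)$ and $\cW=E^{-1}(W)=T^{-1}(W)$. So $I$, $E$ and $T$ induce functors $\bar I$, $\bar E$ and $\bar T$ between the localizations. Lemma~\ref{sup} gives $\bar E\bar I\cong1$, and Theorem~\ref{cospan} gives $\bar I\bar T\cong1$. It follows that $\bar E\cong\bar E\bar I\bar T\cong\bar T$, and hence that $\bar I\bar E\cong1$.
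\end{proof}

Invariance under duality, which in \cite[\S3.1]{These} is a step towards the theorem, is now a consequence of it.

\begin{cor}[Chiche]
Let $\cW$ be a basic localizer of $\TwoCat$. If a $2$-functor $u$ lies in $\cW$, then so do the $2$-functors $u^\op$ and $u^\co$ obtained by reversing the $1$-cells and the $2$-cells respectively.
\end{cor}

\begin{proof}
Reversing the order of each $[n]$ gives isomorphisms $E(\cA^\op)\cong E\cA$ and $T(\cA^\co)\cong T\cA$, natural in $\cA$. Now use $\cW=E^{-1}(W)=T^{-1}(W)$, where $W=\cW\cap\Cat$.
\end{proof}

\begin{cor}[Chiche]
The smallest basic localizer of $\TwoCat$ consists of the $2$-functors $u$ such that $N_{l,n}(u)$ is a weak homotopy equivalence.
\end{cor}

\begin{proof}
Here, and only here, we quote two results. The class $W_\infty$ of functors whose nerve is a weak homotopy equivalence is the smallest basic localizer of $\Cat$ \cite[Th\'eor\`eme~2.2.11]{LFM}. A simplicial map is a weak homotopy equivalence if and only if the induced functor between categories of simplices lies in $W_\infty$ \cite[Chapitre~VI, \S3]{Illusie}. So the class in the statement is $E^{-1}(W_\infty)$, which is the smallest by Theorem~\ref{main}.
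\end{proof}

\section*{Conclusion}

Each half of the correspondence comes from applying the Theorem~A axiom over a suitable base: the category $K\cC$ to pass from $\Cat$ to $\TwoCat$, and the $2$-category $P\cA$ to come back. The nerve enters the first half and the flattening the second, and the two are compared only by a formal argument at the end. Chiche's thesis also proves a Theorem~A for lax functors and classifies localizers of lax functors. Those are separate results, which we have not reproved, and the correspondence between $\Cat$ and $\TwoCat$ does not depend on them.

\end{document}
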